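\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\CC{\mathbb C}\def\EE{\mathbb E}\def\LL{\mathbb L}\def\NN{\mathbb N}
\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\Ao{\mathbb A^1}
\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cX{\mathcal X}\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\fA{\mathfrak A}\def\fB{\mathfrak B}\def\fC{\mathfrak C}\def\fK{\mathfrak K}
\def\fN{\mathfrak N}\def\fQ{\mathfrak Q}
\def\bM{\mathbf M}\def\bP{\mathbf P}\def\bY{\mathbf Y}\def\bZ{\mathbf Z}
\def\dual{^\vee}\def\virt{^{\mathrm{vir}}}\def\lra{\longrightarrow}
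\def\Ob{\mathrm{Ob}}\def\sHom{\mathcal Hom}\def\dSec{\mathbf{Sec}}
\def\sqe{\sqrt e}\def\sqz{\sqrt{0^!}}\def\eps{\epsilon}
\DeclareMathOperator{\Sec}{Sec}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}

\title[Landau--Ginzburg virtual classes and critical loci]
{The virtual class of a Landau--Ginzburg model\\ depends only on its critical locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Li proved that stable maps to $\PP^4$ with $p$-fields give, up to sign, the Gromov--Witten invariants of the quintic. We prove that in every genus the cosection localized virtual class of a Landau--Ginzburg model is determined, up to an explicit sign, by the critical locus as an ordinary scheme or stack. The superpotential is arbitrary, and the critical locus may be singular and non-reduced. The identity holds in homology when the degeneracy locus of the cosection is proper, and in Chow groups when the d-critical structures agree. Examples show that neither hypothesis can be dropped.
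\end{abstract}

\maketitle

\section{Introduction}

Let $Q=(F=0)\subset\PP^4$ be the Fermat quintic. Building on the genus zero model of Guffin and Sharpe \cite{GS}, Chang and Li \cite{CL} used the cosection localization of Kiem and Li \cite{KL} to define invariants $N_g(d)^p_{\PP^4}$ of the Landau--Ginzburg space $(K_{\PP^4},pF)$. They proved
\begin{equation}\label{CL}
N_g(d)^p_{\PP^4}=(-1)^{5d+1-g}N_g(d)_Q .
\end{equation}
Kim--Oh \cite{KO} and Chang--M.-L.~Li \cite{CML} proved cycle versions for quasimaps to complete intersections. Chen--Janda--Webb \cite{CJW} and Picciotto \cite{Pi} treated the smooth zero locus of any regular section $s$ of a vector bundle. Oh--Thomas \cite{OT2} and Kiem--Park \cite{KP2} found versions for quasi-smooth derived stacks. In all these theorems the two sides differ by a term $p\cdot s$ that is linear in the added fields.

The quintic is the critical locus of $pF$ on $K_{\PP^4}$. It is also the critical locus of the zero function on $Q$. In this paper we show that this fact alone accounts for \eqref{CL}. Any two Landau--Ginzburg models with isomorphic critical loci have the same invariants up to sign, whether or not their ambient spaces and superpotentials are related.

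We outline the setting; the details are in Section \ref{sec2}. Let $\pi:\cC\to\fA$ be a family of twisted nodal curves over a smooth Artin stack, with dualizing sheaf $\omega$. A Landau--Ginzburg target is a smooth (or flat lci) morphism $\cX\to\cC$ together with a section $W\in\Gamma(\cX,\omega)$. For instance, a space $X$ with a $\CC^*$-action and a function of weight $r$ gives a target after twisting by an $r$-th root of $\omega$. Let $\cZ\to\cC$ be the relative critical locus of $W$. On a Deligne--Mumford moduli stack $\cP$ of sections of $\cX$, the differential $dW$ defines a cosection of the obstruction sheaf. Its degeneracy locus $\cM$ consists of the sections of $\cZ$, and we obtain a localized virtual cycle
$$[\cM]\virt_W\in A_*\cM .$$

\begin{theo}\label{thm1}
Let $(\cX_0,W_0)$ and $(\cX_1,W_1)$ be Landau--Ginzburg targets whose critical loci are isomorphic, over $\cC$, to the same stack $\cZ$. Let $\cM$ be a proper connected component of both degeneracy loci. Then either
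\begin{equation}\label{main}
[\cM]\virt_{W_0}=\pm[\cM]\virt_{W_1}\quad\text{in }A_*\cM,
\end{equation}
or both cycles are algebraically equivalent to zero. In particular \eqref{main} always holds in $H_*(\cM,\QQ)$.
\end{theo}

Both the alternative and the sign can be read off from a single point $(C,f)$ of $\cM$; see Lemma \ref{eps} and Theorem \ref{precise}. For example, suppose that the $\cX_i\to\cC$ are smooth and Deligne--Mumford, and that $f^*\Omega_{\cZ/\cC}$ is locally free for one $f$. Then \eqref{main} holds with the sign
\begin{equation}\label{sign}
(-1)^{h^0(C,\nu_0)+h^0(C,\nu_1)},
\end{equation}
where $\nu_i$ is the image of the Hessian of $W_i$ along $f$.

For smooth Deligne--Mumford targets, the map $\cZ\to\cX_0\times_\cC\cX_1$ is \'etale locally a closed immersion, with ideal $I$. Following Joyce \cite{Jo}, we say that $W_0$ and $W_1$ induce the \emph{same d-critical structure} if, \'etale locally, $W_0-W_1$ lies in $I^2\omega$ up to a section pulled back from $\cC$.

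\begin{theo}\label{thm2}
If $W_0$ and $W_1$ induce the same d-critical structure, then \eqref{main} holds in $A_*\cM$ whether or not $\cM$ is proper.
\end{theo}

Comparing $(\cX,W)$ with $(\cZ,0)$ extends \eqref{CL} to every Morse--Bott superpotential.

\begin{coro}\label{cor}
Let $\cX\to\cC$ be smooth and Deligne--Mumford, and suppose that $\cZ\to\cC$ is smooth, with normal bundle $\nu$ in $\cX$. Then
$$[\cM]\virt_W=(-1)^{h^0(C,f^*\nu)}\,[\cM]\virt\quad\text{in }A_*\cM,$$
where $[\cM]\virt$ is the Behrend--Fantechi cycle of the moduli of sections of $\cZ$.
\end{coro}

For the quintic, $f^*\nu=u^*\cO(5)\oplus(u^*\cO(-5)\otimes\omega_C)$, where $u:C\to Q$ is the stable map, and we recover \eqref{CL}. In general the exponent is the mod $2$ index of Atiyah and Mumford \cite{At,Mu}, which is not determined by ranks and degrees. For $W=x^2$ it is the familiar parity of a theta characteristic (cf.\ \cite{KL,CLL}).

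The strongest statement one could hope for is that \eqref{main} holds in $A_*\cM$ with no hypothesis. We show that this is false. In Example \ref{ex1}, $\cM$ is an elliptic curve, and one critical locus gives uncountably many different cycles. In Example \ref{ex2}, $\cM$ is not proper, and \eqref{main} fails even in Borel--Moore homology.

The closest earlier result is that of Kiem and Park \cite{KP2}. They identify $[\cM]\virt_W$ with the Oh--Thomas cycle \cite{OT1} of the moduli of sections of the \emph{derived} critical locus. Hence $[\cM]\virt_W$ is determined by the derived critical locus, its shifted symplectic form, and an orientation. Their theorem is our starting point, and what we remove is the dependence on the derived structure and on the form. The outcome is analogous to Behrend's theorem \cite{Be} that Donaldson--Thomas type invariants depend only on the underlying scheme.

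The proof rests on one observation, which is special to curves. The obstruction space of the sections of the classical stack $\cZ$ is a \emph{coisotropic} subspace of the obstruction space given by the derived critical locus (Lemma \ref{key}). The virtual cycle can therefore be computed inside this subspace, which is common to the two models. They differ there only by two quadratic forms, and we join these by a pencil. The obstruction complexes themselves are never compared.

Marked points at which $W$ has no pole, as in \cite{CJW}, are allowed throughout. Subsection \ref{narrow} extends Theorem \ref{thm1} to the narrow markings of \cite{FJR}. Two questions are left open. Broad markings are not treated. Also, the targets in our examples vary over $\fA$, and we do not know whether \eqref{main} can fail in $A_*\cM$ for targets obtained by twisting a fixed space $X$.

\medskip\noindent
{\bf Conventions}. Stacks are quasi-separated and locally of finite type over $\CC$, with affine stabilizers. Points are $\CC$-points. Chow groups have rational coefficients. Bold letters denote derived stacks, and pullbacks of complexes are derived. Quadratic forms may be degenerate; for such a form we put $\mu(V,q)=\dim V-\frac12\rank q$. Orientations and the Gysin map $0^!_{G,q}$ are reviewed in the Appendix.

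\section{Landau--Ginzburg models and their virtual cycles}\label{sec2}

In this section we define $[\cM]\virt_W$ and express it through the intrinsic normal cone of $\cM$. The material is adapted from \cite{CL} and \cite{KP2}.

\subsection{Moduli of sections}

Let $\fA$ be a smooth, pure-dimensional Artin stack of finite type. Let $\pi:\cC\to\fA$ be a family of connected twisted nodal curves \cite{AV}. For a stack $\cY$ over $\cC$, the stack of sections $\Sec(\cY)\to\fA$ is algebraic \cite{HR}. For a derived stack $\bY$ over $\cC$, let $\dSec(\bY)$ be the derived stack of sections. As $\pi$ is flat, its truncation is the stack of sections of the truncation of $\bY$. We write $f$ for the universal section. Then
\begin{equation}\label{cot}
\LL_{\dSec(\bY)/\fA}=R\pi_*(f^*\LL_{\bY/\cC}\otimes\omega)[1].
\end{equation}
We refer to \cite{CS,KP2} for derived stacks of sections, and to \cite{We} for duality on twisted curves.

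\begin{defi}
A \emph{Landau--Ginzburg target} is a flat lci morphism of Artin stacks $\cX\to\cC$ with a section $W\in\Gamma(\cX,\omega)$. Its derived critical locus $\bZ$ is the derived intersection of the sections $0$ and $dW$ of the total space of $\LL_{\cX/\cC}\otimes\omega$. Its \emph{critical locus} $\cZ$ is the truncation of $\bZ$.

A \emph{Landau--Ginzburg model} is a target together with a separated Deligne--Mumford open substack $\cP\subset\Sec(\cX)$ of finite type. We require every $(C,f)\in\cP$ to send the generic points of $C$ to the locus where $\cX\to\cC$ is smooth and Deligne--Mumford.
\end{defi}

When $\cX\to\cC$ is smooth, $\cZ$ is the closed substack $(dW=0)$ of $\cX$. Singular and Artin targets are allowed in order to include quasimaps.

By the last requirement, $R\pi_*f^*\TT_{\cX/\cC}$ is perfect of amplitude $[0,1]$. Thus the open substack $\bP\subset\dSec(\cX)$ with truncation $\cP$ is quasi-smooth over $\fA$. The trace $R\pi_*\omega\to\cO[-1]$ sends $f^*W$ to a $(-1)$-shifted function $w$ on $\bP$. Its differential is the cosection
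$$\sigma=R^1\pi_*(f^*dW):R^1\pi_*f^*\TT_{\cX/\cC}\lra R^1\pi_*\omega=\cO_\cP .$$
Let $\bM$ be the derived critical locus of $w$ relative to $\fA$. Its truncation $\cM$ is the degeneracy locus of $\sigma$. As in \cite{CL}, we apply the localized Gysin map of \cite{KL} to the intrinsic normal cone \cite{BF} and set
$$[\cM]\virt_W=0^!_{\sigma,\mathrm{loc}}[\fC_{\cP/\fA}]\in A_*\cM .$$
This commutes with shrinking $\cP$, so we may study one connected component of $\cM$ at a time.

\subsection{The symmetric obstruction theory}

Both $\bZ$ and $\bM$ are Lagrangian intersections \cite{PTVV,CS}. So $\bM\to\fA$ is $(-2)$-shifted symplectic, and there is a perfect pairing
$$\beta:\TT_{\bZ/\cC}\otimes\TT_{\bZ/\cC}\lra\omega[-1].$$
If $\cX\to\cC$ is smooth and Deligne--Mumford, then
\begin{equation}\label{hess}
\TT_{\bZ/\cC}|_\cZ=[\,T_{\cX/\cC}\xrightarrow{\ H\ }\Omega_{\cX/\cC}\otimes\omega\,]|_\cZ
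\end{equation}
in degrees $0$ and $1$. Here $H$ is the Hessian of $W$, and $\beta$ is the evident pairing.

For targets obtained by twisting a fixed space, the next statement is \cite[Theorem C]{KP2}.

\begin{prop}\label{aksz}
We have $\bM\simeq\dSec(\bZ)\times_{\dSec(\cX)}\bP$. In particular $\cM$ is open in $\Sec(\cZ)$. Up to a universal sign, the symplectic pairing on $\TT_{\bM/\fA}=R\pi_*f^*\TT_{\bZ/\cC}$ is given by cup product, $\beta$ and the trace.
\end{prop}

\begin{proof}
Pulling back by $f$ and taking the trace sends $\omega$-valued relative forms of degree $k$ on $\bY/\cC$ to forms of degree $k-1$ on $\dSec(\bY)/\fA$. This transgression is natural in $\bY$ and commutes with the de Rham differential. On underlying pairings it is cup product followed by the trace \cite{PTVV,CS}.

Take $\bY$ to be the total space of $\LL_{\cX/\cC}\otimes\omega$, with Liouville form $\lambda$. By \eqref{cot}, the part of $\dSec(\bY)$ over $\bP$ is $T^*[-1](\bP/\fA)$. The tautological sections correspond, so $\lambda$ transgresses to the Liouville form. The sections $0$ and $dW$ induce the sections $0$ and $dw$. The identities $0^*\lambda=0$ and $(dW)^*\lambda=dW$, which define the Lagrangian structures, transgress to the corresponding identities for $w$. Since $\dSec$ preserves fiber products, it takes one Lagrangian intersection to the other, and the form on $\bM$ is the transgression of the form on $\bZ$.
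\end{proof}

\subsection{The square root Gysin map}

Put $\EE=\LL_{\bM/\fA}|_\cM$. This is a symmetric complex of amplitude $[-2,0]$ and even rank, with a canonical orientation described below. We use the following facts from \cite[\S4]{OT1} and \cite[\S1, Appendix A]{Pa}.

The abelian cone stack $\fC(\EE)=h^1/h^0(\EE\dual)$ carries a quadratic function $q$, with zero locus $\fQ(\EE)$. The isomorphism classes of points of $\fC(\EE)$ over $x\in\cM$ form the space $\Ob_x=H^1(\EE\dual|_x)$, on which $q$ is nondegenerate. Let $\rho:Y\to\cM$ be a morphism from a quasi-projective scheme. Then there is a self-dual resolution $\rho^*\EE\cong[A\to F\to A\dual]$, with $F$ a special orthogonal bundle. We have $\rho^*\fC(\EE)=[D/A]$ for $D=\ker(F\to A\dual)$, and $q$ is induced by the form on $F$. For $y\in Y$, the space $\Ob_{\rho(y)}=D_y/D_y^\perp$ inherits an orientation that does not depend on the resolution.

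There is a Gysin map $\sqz_\EE:A_*\fQ(\EE)\to A_*\cM$. If $\rho$ is proper and $\gamma$ is a cycle on $\rho^*\fQ(\EE)$, with flat pullback $\gamma_D$ to $D$, then
\begin{equation}\label{gysin}
\sqz_\EE(\rho_*\gamma)=\rho_*\bigl(\sqe(F,\tau)\,\gamma_D\bigr).
\end{equation}
Here $\sqe(F,\tau)$ is the Edidin--Graham class \cite{EG}, localized by the tautological section $\tau$.

\begin{theo}[{Kiem--Park \cite[Theorem A, relative form]{KP2}}]\label{KP}
Let $\bP$ be a separated derived Deligne--Mumford stack of finite type, quasi-smooth over $\fA$, with a $(-1)$-shifted function $w$. Define $\cM$ and $\EE$ as above. Then $\fC_{\cM/\fA}\subset\fQ(\EE)$, and the virtual cycle of $\bP$ localized by $dw$ equals $\sqz_\EE[\fC_{\cM/\fA}]$.
\end{theo}

The orientation in this theorem is the following. Locally $\bP$ is the zero locus of a section $s$ of a bundle $B$ on a stack $V$ smooth over $\fA$, and $w$ is a cosection $\sigma$ of $B$ with $\sigma(s)=0$. One can then take $F=B\oplus B\dual$, oriented so that $B$ is positive. On this chart the cycle is $\sqe(F,(s,\sigma))[V]$.

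We need a pointwise description of the orientation. For $x=(C,f)\in\cM$, the triangle $\LL_{\cX/\cC}\otimes\omega[-1]\to\TT_{\bZ/\cC}\to\TT_{\cX/\cC}$ gives a map
$$j:H^0(C,f^*\LL_{\cX/\cC}\otimes\omega)\lra\Ob_x .$$
In a chart, $j$ is the map $B_x\dual\cap D_x\to\Ob_x$. A maximal isotropic subspace of $F_x$ is in the family of $B_x$ exactly when it meets $B_x\dual$ in even dimension. Hence the orientation $o$ of $\Ob_x$ is given on maximal isotropic subspaces by
\begin{equation}\label{ori}
o(\Lambda)=(-1)^{\dim j^{-1}(\Lambda)} .
\end{equation}

\section{The obstruction space and the critical locus}

In this section we isolate the part of the obstruction theory that depends on $\cZ$ alone.

\subsection{The classical obstruction space}

Let
$$\NN=R\pi_*(f^*\LL_{\cZ/\cC}\otimes\omega)[1]$$
be the restriction to $\cM$ of the cotangent complex of $\dSec(\cZ)$ over $\fA$. It need not be perfect. The morphisms $\cM\to\dSec(\cZ)\to\dSec(\bZ)$ factor the obstruction theory as
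$$\EE\lra\NN\lra\LL_{\cM/\fA}.$$
The cotangent complex of a truncation morphism lies in degrees $\le-2$, and $R\pi_*(-\otimes\omega)[1]$ preserves this bound. So both arrows have cones in degrees $\le-2$. We obtain closed immersions
\begin{equation}\label{incl}
\fC_{\cM/\fA}\subset\fN:=\fC(\NN)\subset\fC(\EE),
\end{equation}
of which the first depends only on $\cZ$. The fiber of $\fN$ at $x$ gives a subspace $N_x\subset\Ob_x$.

\begin{lemm}\label{key}
For each $x\in\cM$ there are subspaces $U_x'\subset U_x\subset N_x$, depending only on $\cZ$ and $x$, such that $U_x^\perp=U'_x$ in $\Ob_x$. In particular $N_x$ is coisotropic.
\end{lemm}

\begin{proof}
Let $x=(C,f)$, and put
$$S^\bullet=R\sHom(f^*\LL_{\cZ/\cC},\cO_C),\qquad T^\bullet=f^*\TT_{\bZ/\cC}.$$
Then $N_x=H^1(C,S^\bullet)$ and $\Ob_x=H^1(C,T^\bullet)$. The complex $T^\bullet$ has amplitude $[-1,2]$. Its sheaf $h^{-1}$ is torsion-free and generically zero, hence zero.

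The cone of $S^\bullet\to T^\bullet$ is $R\sHom(f^*\LL_{\cZ/\bZ},\cO_C)[1]$. It lies in degrees $\ge1$. Its $h^1$ is the dual of a coherent sheaf, so it is torsion-free. Consequently $S^\bullet$ and $T^\bullet$ have the same $h^0$, which we call $\Theta$. Moreover $h^1(S^\bullet)\to h^1(T^\bullet)$ is injective and identifies the torsion subsheaves. We have an exact sequence
$$0\lra H^1(C,\Theta)\lra\Ob_x\lra H^0(C,h^1(T^\bullet))\lra0,$$
and a compatible one for $N_x$ and $S^\bullet$. Let $U'_x=H^1(C,\Theta)$, and let $U_x$ be the preimage of the torsion sections. By the above, both lie in $N_x$ and can be defined from $S^\bullet$ alone.

Pairing with $\xi\in\Ob_x$ by $\beta$ defines a homomorphism $\bar\xi:\Theta\to\omega_C$. By Proposition \ref{aksz}, the pairing of $\xi$ with $\kappa\in U'_x$ is, up to sign, the trace of $H^1(\bar\xi)(\kappa)$. By Serre duality, $\xi$ is orthogonal to $U'_x$ if and only if $\bar\xi=0$. Since $\omega_C$ is torsion-free, this can be tested at the generic points of $C$. There $\beta$ puts $h^1(T^\bullet)$ and $\Theta$ in perfect duality. So $\bar\xi=0$ if and only if $\xi\in U_x$. Thus $(U'_x)^\perp=U_x$, and the Lemma follows because the form on $\Ob_x$ is nondegenerate.
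\end{proof}

\begin{lemm}\label{free}
Suppose that $\cX\to\cC$ is smooth and Deligne--Mumford, and that $f^*\Omega_{\cZ/\cC}$ is locally free. Let $\nu$ be the image of $f^*H$. Then $U_x=U'_x$ is maximal isotropic in $\Ob_x$, and $o(U_x)=(-1)^{h^0(C,\nu)}$.
\end{lemm}

\begin{proof}
By \eqref{hess}, $h^1(T^\bullet)=f^*\Omega_{\cZ/\cC}\otimes\omega_C$ has no torsion, so $U_x=U'_x$. The space $j^{-1}(U'_x)$ consists of the sections of $f^*\Omega_{\cX/\cC}\otimes\omega_C$ that vanish in the cokernel of $f^*H$. This is $H^0(C,\nu)$, and we apply \eqref{ori}.
\end{proof}

\subsection{Comparison of two superpotentials}

From now on we consider two models $(\cX_i,W_i,\cP_i)$, $i=0,1$, with the same $\cZ$ and the same connected $\cM\subset\Sec(\cZ)$. We write $\EE_i$, $\Ob_{i,x}$, $\beta_i$, $q_i$, $o_i$ for the objects attached to them, and $b_i$ for the bilinear form of $q_i$. The objects $\fN$, $N_x$, $U_x$ and $U'_x$ are common to both.

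\begin{lemm}\label{dcrit}
If $W_0$ and $W_1$ induce the same d-critical structure, then $b_0(\xi,\xi')=b_1(\xi,\xi')$ for all $\xi\in U_x$ and $\xi'\in N_x$.
\end{lemm}

\begin{proof}
Let $S=\tau_{\le1}S^\bullet$, so that $N_x=H^1(C,S)$. We first show that the pullbacks of $\beta_0$ and $\beta_1$ to $S$ agree \'etale locally on $C$. Using the local embedding $\cZ\subset\cX_0\times_\cC\cX_1$, we represent $S$ by
$$\partial:f^*T_{\cX_0\times_\cC\cX_1/\cC}\lra\sHom(f^*(I/I^2),\cO_C),\qquad(\partial v)(g)=v(g),$$
where $f^*$ is now the ordinary pullback. The derivatives of $W_i$ lie in $I\omega$, and
$$\beta_i(v\otimes\psi)=-\beta_i(\psi\otimes v)=\psi(v(W_i)).$$
Trivialize $\omega$, and write $W_0-W_1=\sum g_kh_k$ with $g_k,h_k\in I$, up to a function on $\cC$. Define the symmetric form
$$c(\psi'\otimes\psi)=\sum_k\bigl(\psi'(g_k)\psi(h_k)+\psi'(h_k)\psi(g_k)\bigr).$$
By the Leibniz rule, $(\beta_0-\beta_1)(v\otimes\psi)=c(\partial v\otimes\psi)$. So $c$ is a null-homotopy of $\beta_0-\beta_1$.

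Pairing with $\xi'$ by $\beta_0-\beta_1$ therefore gives a morphism $\delta:S\to\omega_C$ that vanishes \'etale locally. We must show that $H^1(\delta)(\xi)=0$. Choose a finite set $P\subset C$ that meets every component and contains the support of the torsion of $h^1(S)$. Then $\xi$ vanishes on $C-P$, so it lifts to $H^1_P(C,S)$. As $\omega_C$ is torsion-free, $H^1_P(C,\omega_C)=H^0(C,\mathcal H^1_P(\omega_C))$. Hence the vanishing of the image of this lift under $\delta$ can be checked \'etale locally, where it is clear.
\end{proof}

\section{The pencil of quadratic forms}

In this section we prove the main theorems. For $t\in\Ao$, consider the quadratic function $q_t=(1-t)q_0+tq_1$ on $\fN$. By Theorem \ref{KP} and \eqref{incl}, every $q_t$ vanishes on $\fC_{\cM/\fA}$.

\subsection{The sign at a point}

By Lemma \ref{key}, both spaces $\Ob_{i,x}$ have dimension $\dim U_x+\dim U'_x$. This number is even, and we call it $2n_x$. For every $t$, the radical of $q_t$ on $U_x$ contains $U'_x$. Thus, by \eqref{mu},
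\begin{equation}\label{bound}
\mu(N_x,q_t)\ge\mu(U_x,q_t)\ge n_x .
\end{equation}
Let $\Delta_x\subset\Ao$ be the open set where $\mu(N_x,q_t)=n_x$. It contains $0$ and $1$, because $N_x$ is coisotropic in $\Ob_{i,x}$. The orientations of the spaces $(N_x,q_t)$ form a double cover $\tilde\Delta_x\to\Delta_x$. The orientations $o_0$ and $o_1$ are points of it over $0$ and $1$.

\begin{defi}
We set $\eps(x)=0$ if $\tilde\Delta_x$ is connected. Otherwise we set $\eps(x)=1$ if $o_0$ and $o_1$ lie in the same component, and $\eps(x)=-1$ if they do not.
\end{defi}

The value $\eps(x)$ does not change if $\Delta_x$ is replaced by a smaller Zariski neighborhood of $\{0,1\}$.

\begin{lemm}\label{eps}
We have $\eps(x)\ne0$ if and only if some subspace $\Lambda\subset N_x$ is maximal isotropic in both $\Ob_{0,x}$ and $\Ob_{1,x}$. For any such $\Lambda$,
$$\eps(x)=(-1)^{\dim j_0^{-1}(\Lambda)+\dim j_1^{-1}(\Lambda)} .$$
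\end{lemm}

\begin{proof}
Such a $\Lambda$ is maximal isotropic in $(N_x,q_t)$ for all $t\in\Delta_x$. So $o\mapsto o(\Lambda)$ trivializes $\tilde\Delta_x$, and the formula follows from \eqref{ori}.

Conversely, for $t\in\Delta_x$ both inequalities in \eqref{bound} are equalities. So $U_x$ is coisotropic in $(N_x,q_t)$, and $q_t$ is nondegenerate on $U_x/U'_x$. Therefore $\tilde\Delta_x$ is the cover obtained by extracting a square root of the determinant of $q_t$ on $U_x/U'_x$. If the cover is disconnected, this determinant is a square in $\CC[t]$. Lemma \ref{pencil} gives a common maximal isotropic subspace of $U_x/U'_x$, and we let $\Lambda$ be its preimage.
\end{proof}

\begin{lemm}\label{all}
If $W_0$ and $W_1$ induce the same d-critical structure, then $\Delta_x=\Ao$ for all $x$.
\end{lemm}

\begin{proof}
Let $\xi$ lie in the radical of $(N_x,q_t)$. By Lemma \ref{dcrit}, $\xi$ is $b_0$-orthogonal to $U_x$, so $\xi\in U'_x$. For $\xi\in U'_x$, the same Lemma shows that the functional $b_t(\xi,-)$ on $N_x$ is independent of $t$. Hence the radical is independent of $t$.
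\end{proof}

The following is the precise form of our result.

\begin{theo}\label{precise}
Suppose that $\cM$ is proper, or that $\Delta_x=\Ao$ for all $x$. Then $\eps=\eps(x)$ is independent of $x\in\cM$. If $\eps\ne0$, then $[\cM]\virt_{W_0}=\eps\,[\cM]\virt_{W_1}$ in $A_*\cM$. If $\eps=0$, then both cycles are algebraically equivalent to zero.
\end{theo}

\subsection{A common vector bundle}\label{common}

The dimension of $N_x$ jumps with $x$. We replace these spaces by a vector bundle on a modification.

Let $\cY\subset\cM$ be an integral closed substack. Take a finite cover of $\cY$ by a scheme, and apply Chow's lemma and resolution of singularities. This gives a proper, generically finite surjection $\rho:Y\to\cY$ from a smooth connected quasi-projective variety. Choose self-dual resolutions
$$\rho^*\EE_i\cong[A_i\to F_i\to A_i\dual].$$
By \eqref{incl}, $\rho^*\fN=[N_i/A_i]$ for abelian cones $N_i\subset F_i$. The fiber product
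$$\tilde N=N_0\times_{\rho^*\fN}N_1$$
is an abelian cone $\Spec\Sym\cF$, where $\cF$ is the sheaf $h^{-1}$ of the cone of $A_0\dual\oplus A_1\dual\to\rho^*\NN$. The projection $\tilde N\to N_i$ is the quotient by $A_{1-i}$.

These constructions commute with base change. After blowing up $Y$ and resolving again, we may assume that $\cF$ modulo torsion is locally free. It then defines a vector bundle
$$G\subset\tilde N,$$
which is the closure of the restriction of $\tilde N$ to the dense open set $Y^\circ$ where $\cF$ is locally free. In particular $G$ contains $A_0$ and $A_1$, and $G_i=G/A_{1-i}$ is a subbundle of $F_i$. We pull the functions $q_t$ back to $\tilde N$ and $G$.

Let $y\in Y$ and $x=\rho(y)$, and let $h_x$ be the dimension of the tangent space of $\cM/\fA$ at $x$. Both $\EE_i$ have rank $2v$, where $v=h_x-n_x$. So $v$ is independent of $x$. Put
$$m=\rank A_0+\rank A_1-v .$$

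\begin{lemm}\label{G}
For all $(y,t)$ we have $\mu(G_y,q_t)\ge m$. If $t\in\Delta_x$, then equality holds, and $G_y$ is coisotropic in $(\tilde N_y,q_t)$. Moreover, $G_i$ is coisotropic in $F_i$.
\end{lemm}

\begin{proof}
The surjection $\tilde N_y\to N_x$ has kernel of dimension $\rank A_0+\rank A_1-h_x=m-n_x$. By \eqref{bound}, $\mu(\tilde N_y,q_t)\ge m$, with equality for $t\in\Delta_x$. This proves the first claim on $Y^\circ\times\Ao$. The claim is an upper bound on the rank of a form on a vector bundle, so it holds everywhere. For $t\in\Delta_x$ we now have
$$m\le\mu(G_y,q_t)\le\mu(\tilde N_y,q_t)=m,$$
which gives the second claim. Taking $t=i$, we find $\mu(G_{i,y},q_i)=\rank A_i-v=\frac12\rank F_i$. This is the third claim.
\end{proof}

\subsection{The constancy of the sign}\label{const}

We now assume the hypothesis of Theorem \ref{precise}. There is an open set $\Delta\subset\Ao$, containing $0$ and $1$, such that $\mu(G_y,q_t)=m$ on all of $Y\times\Delta$. Indeed, the locus where $\mu(G_y,q_t)>m$ is closed in $Y\times\Ao$ and misses $Y\times\{0,1\}$. If every $\Delta_x$ is $\Ao$, this locus is empty. If $\cM$ is proper, then so is $Y$, and we take for $\Delta$ the complement of its image in $\Ao$.

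The orientations of $(G,q_t)$ form a double cover of $Y\times\Delta$. The orientation of $F_i$ gives a section $o_i$ of this cover over $Y\times\{i\}$. We have
$$H^1(Y\times\Delta,\ZZ/2)=H^1(Y,\ZZ/2)\oplus H^1(\Delta,\ZZ/2),$$
and the cover is trivial over $Y\times\{0\}$. So it is of the form $Y\times\tilde\Delta$ for a double cover $\tilde\Delta\to\Delta$. As $Y$ is connected, the sections $o_i$ are given by points of $\tilde\Delta$.

Fix $y\in Y$, with image $x$. By Lemma \ref{G}, the maps $G_y\subset\tilde N_y\to N_x$ identify $\tilde\Delta$ with $\tilde\Delta_x$ over $\Delta\cap\Delta_x$. This identification preserves $o_0$ and $o_1$, since on both sides they are induced from $F_{0,y}$ and $F_{1,y}$. Thus $\eps(x)$ is computed by $(\tilde\Delta,o_0,o_1)$ for every $x\in\cY$. Letting $\cY$ run through the irreducible components of the connected stack $\cM$, we see that $\eps$ is constant.

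\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{precise}]
We have shown that $\eps$ is constant. Write $[\fC_{\cM/\fA}]=\sum a_\fK[\fK]$, where $\fK$ runs through the reduced irreducible components. This cycle on $\fN$ is the same for the two models. By Theorem \ref{KP}, it suffices to prove the assertions for the two classes $\sqz_{\EE_i}[\fK]$, for each $\fK$.

Apply Subsections \ref{common} and \ref{const} to the closure $\cY$ of the image of $\fK$ in $\cM$. Over a dense open substack of $\cY$, the map $\rho$ is finite \'etale of some degree $d$. Pull $\fK$ back over this open substack, and let $\fK'$ be the closure of the result in $\rho^*\fN$. Then $\rho_*[\fK']=d\,[\fK]$. Let $K_i\subset N_i$ and $K\subset\tilde N$ be the preimages of $\fK'$. The scheme $K$ is reduced and each of its components dominates $Y$. Hence $K\subset G$ and $K_i\subset G_i$. By \eqref{gysin}, Lemma \ref{G} and Lemma \ref{reduction},
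\begin{equation}\label{comp}
d\cdot\sqz_{\EE_i}[\fK]=\rho_*\bigl(\sqe(F_i,\tau)[K_i]\bigr)
=\rho_*\,0^!_{G_i,q_i}[K_i]=\rho_*\,0^!_{G,q_i}[K],
\end{equation}
where the Gysin maps use the orientation $o_i$.

Over $Y\times\tilde\Delta$, the pullback of $G$ carries the form $q_t$. This form has constant even rank, has a tautological orientation, and vanishes on $K\times\tilde\Delta$. We may therefore define
$$\alpha=0^!_{G,q_t}[K\times\tilde\Delta]\in A_*(Y\times\tilde\Delta).$$
For $o\in\tilde\Delta$ over $t$, the specialization $\alpha_o\in A_*Y$ is $0^!_{G,q_t}[K]$ taken with the orientation $o$. So $\alpha_{-o}=-\alpha_o$, and \eqref{comp} reads $d\cdot\sqz_{\EE_i}[\fK]=\rho_*\alpha_{o_i}$.

Suppose $\eps\ne0$. Then $o_0$ and $\eps\,o_1$ lie on one component of $\tilde\Delta$, and this component is an open subset of $\Ao$. Hence $\alpha_{o_0}=\eps\,\alpha_{o_1}$ in $A_*Y$. Suppose $\eps=0$. Then $\tilde\Delta$ is a smooth connected curve, so $\alpha_{o_i}$ is algebraically equivalent to $\alpha_{-o_i}=-\alpha_{o_i}$. With rational coefficients it is algebraically equivalent to zero. Pushing forward by $\rho$ completes the proof.
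\end{proof}

Theorem \ref{thm1} is the proper case of Theorem \ref{precise}. The sign \eqref{sign} follows from Lemmas \ref{free} and \ref{eps}, with $\Lambda=U_x$. Theorem \ref{thm2} follows from Lemma \ref{all}: a double cover of $\Ao$ is trivial, so $\eps\ne0$.

\section{Applications and examples}

\subsection{Morse--Bott superpotentials}

\begin{proof}[Proof of Corollary \ref{cor}]
The triple $(\cZ,0,\cM)$ is a Landau--Ginzburg model. Its critical locus is $\cZ$ and its cosection is zero, so its cycle is $[\cM]\virt$. At each point, $N_x=H^1(C,f^*T_{\cZ/\cC})=U'_x$. Thus all $q_t$ vanish on $N_x$, and $\Delta_x=\Ao$. The image of the Hessian along $f$ is $f^*\nu$ for $(\cX,W)$, and is zero for $(\cZ,0)$. We apply Theorem \ref{precise} and Lemmas \ref{free} and \ref{eps} to each connected component of $\cM$.
\end{proof}

We spell out the case of a fixed space. Let $X$ be a smooth Deligne--Mumford stack with a $\CC^*$-action, and let $W$ be a function of weight $r>0$. Suppose that its critical locus $Z$ is smooth and that $\CC^*$ acts trivially on $Z$. Let $\fA$ parameterize twisted curves with an $r$-th root $L$ of $\omega$, and let $\cX$ be the twist of $X$ by $L$. Then $\cZ=\cC\times Z$, so $\cM$ parameterizes maps $u:C\to Z$ from $r$-spin curves.

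The normal bundle of $Z$ splits into weight bundles $\nu_k$, and the Hessian identifies $\nu_{r-k}$ with $\nu_k\dual$. By Serre duality, the exponent in Corollary \ref{cor} is congruent modulo $2$ to
$$\sum_{k<r/2}\chi(C,u^*\nu_k\otimes L^k)+h^0(C,u^*\nu_{r/2}\otimes L^{r/2}),$$
where the last term is omitted for odd $r$. If $r=1$ and $W=p\cdot s$ for a section $s$ of a bundle $E$, only $\chi(C,u^*E)$ remains. This is the formula of \cite{CJW,Pi} for stable maps.

\subsection{Narrow markings}\label{narrow}

In \cite{FJR} the superpotential has logarithmic poles at the markings. We show that narrow markings reduce to the setting above. The construction is local on the curve, so we treat one marked gerbe $\Sigma\subset\cC$, banded by $\mu_k$.

Let $\cX\to\cC$ be smooth and Deligne--Mumford, and let $W\in\Gamma(\cX,\omega(\Sigma))$. Let $\cZ=(dW=0)$, with ideal $I_\cX$. The sections of $\cX|_\Sigma\to\Sigma$ form a stack that is smooth over $\fA$. A \emph{narrow sector} is an open and closed substack $\fB$ of it on which the residue of $W$ vanishes. Differentiating this condition along $\fB$ shows that the sections in $\fB$ land in $\cZ$.

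Let $\varrho:\cC\to\bar\cC$ forget the stack structure along $\Sigma$. Let $\bar\cX\to\bar\cC$ be the open substack of the Weil restriction $\varrho_*\cX$ in which the value at $\Sigma$ is required to lie in $\fB$. It is smooth and Deligne--Mumford, because $\varrho$ is flat and $\varrho_*$ is exact. Let $e:\cC\times_{\bar\cC}\bar\cX\to\cX$ be the evaluation map. By narrowness, $e^*W$ has no pole along $\Sigma$. It therefore descends to $\bar W\in\Gamma(\bar\cX,\omega_{\bar\cC/\fA})$.

The sections of $\bar\cX$ are the sections of $\cX$ in the sector $\fB$, with the same obstruction theory. The cosection given by $\bar W$ is the usual one in a narrow sector \cite{CLL,FJR}. Thus the narrow virtual cycle is the cycle of the target $(\bar\cX,\bar W)$. Let $\bar\cZ$ be the critical locus of this target.

\begin{prop}
Let $(\cX_i,W_i,\fB_i)$, $i=0,1$, be as above. An isomorphism $\cZ_0\cong\cZ_1$ over $\cC$ that identifies $\fB_0$ with $\fB_1$ induces an isomorphism $\bar\cZ_0\cong\bar\cZ_1$. Hence Theorem \ref{thm1} holds with narrow markings.
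\end{prop}

\begin{proof}
Since the sections in $\fB$ land in $\cZ$, the map $e^*I_\cX\to\cO$ factors uniquely through a map $\psi:e^*I_\cX\to\cO(-\Sigma)$. Duality for $\varrho$ gives
$$\Omega_{\bar\cX/\bar\cC}\otimes\omega_{\bar\cC/\fA}=\varrho_*(e^*\Omega_{\cX/\cC}\otimes\omega).$$
Under this identification, $d\bar W$ is obtained by applying $\psi$ to the coefficients of $dW$, and these generate $I_\cX$. So a morphism $S\to\bar\cX$ factors through $\bar\cZ$ if and only if $\psi$ vanishes on $\cC\times_{\bar\cC}S$. Writing $\cZ=\cZ_0=\cZ_1$, we see that both $\bar\cZ_i$ are closed in the same open substack of $\varrho_*\cZ$, and that they agree away from $\Sigma$.

Over $\Sigma$ we compare them on formal neighborhoods. We may replace $\fA$ by a smooth chart. The completion $\hat\cX_i$ of $\cX_i$ at a section in $\fB_i$ is the quotient by $\mu_k$ of a formal scheme. It is formally smooth over $\cC$, and $\mu_k$ is linearly reductive. So the inclusion $\hat\cZ\subset\hat\cX_1$ extends to a morphism $\phi:\hat\cX_0\to\hat\cX_1$ over $\cC$, and $\phi^*I_{\cX_1}\subset I_{\cX_0}$. It induces a map from the completion of $\bar\cX_0$ to that of $\bar\cX_1$, which is the identity on $\varrho_*\cZ$. The pullback of $\psi_1$ under this map factors through $\psi_0$, because the equation of $\Sigma$ is a non-zero-divisor. Hence $\bar\cZ_0\subset\bar\cZ_1$. By symmetry they are equal.
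\end{proof}

\subsection{The hypotheses are necessary}

Both examples come from one construction. Let $D=p_1+\dots+p_4$ be a reduced divisor on $\PP^1$, and let $\cL=\cO(1)$, so that $\cL^2\cong\omega(D)$. Trivialize the fibers $\cL|_{p_j}$ so that squaring corresponds to the residue. Then $F=H^0(\cL|_D)$ is $\CC^4$ with the form $\sum y_j^2$. By the residue theorem, $\Lambda=H^0(\cL)$ is maximal isotropic in $F$.

Let $S$ be a smooth variety and let $s=(s_j):S\to F$ satisfy $\sum s_j^2=0$. Take $\fA=S$ and $\cC=\PP^1\times S$. Let $\cX_s\to\cC$ be the $\cL(-D)$-torsor of local sections $y$ of $\cL$ with $y|_D=s$. There is a unique section $\eta$ of $\omega(D)$ with residues $s_j^2$. We put
$$W_s=y^2-\eta\in\Gamma(\cX_s,\omega).$$

The critical locus is $\cZ_s=(y=0)$. It maps isomorphically to $\cC$ away from $D$. Near $p_j$, with local coordinate $z$ and fiber coordinate $u$, it is $(s_j+zu=0)$. Suppose $s'$ is another isotropic map, with $s'_j=c_js_j$ for units $c_j$ on $S$. Then the maps $u\mapsto c_ju$ glue to an isomorphism
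\begin{equation}\label{iso}
\cZ_s\cong\cZ_{s'}\quad\text{over }\cC .
\end{equation}

We compute the cycle for $\cP=\Sec(\cX_s)$. Choose an isotropic complement $B$ of $\Lambda$, and write $s=s_B+s_\Lambda$. Then $\cP\subset S$ is the zero locus of $s_B$, with obstruction space $H^1(\cL(-D))=F/\Lambda=B$. The cosection is a nonzero multiple of the pairing with $s_\Lambda$. Rescaling a cosection does not change the localized cycle. So $\cM=(s=0)$, and by Theorem \ref{KP} its cycle is $\sqe(F,s)[S]$.

Now let $Y$ be a smooth variety with an isotropic line subbundle $L\subset F\otimes\cO_Y$. Let $S$ be the total space of $L$, with its tautological map $s$. The subbundle defines a map $\phi$ from $Y$ to the quadric $\PP^1\times\PP^1\subset\PP F$. Let $h_1,h_2$ be the classes of the two rulings. We have $L^\perp/L=\phi^*(\cO(1,-1)\oplus\cO(-1,1))$, with isotropic summands. Hence $\cM=Y$, and \eqref{red} gives
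\begin{equation}\label{excl}
[\cM]\virt_{W_s}=\sqe(L^\perp/L)\cap[Y]=\pm\,\phi^*(h_1-h_2)\cap[Y].
\end{equation}

\begin{exam}\label{ex1}
Let $\lambda_1,\dots,\lambda_4$ be distinct, and let $Y\subset\PP^3$ be the elliptic curve $\sum y_j^2=\sum\lambda_jy_j^2=0$. Take $L=\cO_Y(-1)$. For general $t$, choose $c_j$ with $c_j^2=1+t\lambda_j$, and put $s^t=(c_js_j)$. This map is isotropic, and by \eqref{iso} the critical locus is independent of $t$.

Let $\xi_t$ be the degree two divisor class cut on $Y$ by one ruling of the quadric $\sum(1+t\lambda_j)y_j^2=0$, and let $h$ be the hyperplane class. By \eqref{excl}, the cycle for $s^t$ is $\pm(2\xi_t-h)$. The quadric is the union of the lines spanned by the divisors in $|\xi_t|$, so the $\xi_t$ are pairwise distinct. The torsion of $\mathrm{Pic}\,Y$ is countable. Hence these cycles take uncountably many values in $A_0Y$, and the second alternative in Theorem \ref{thm1} cannot be omitted.
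\end{exam}

\begin{exam}\label{ex2}
Let $Y=\{y\in(\CC^*)^4:\sum y_j^2=0\}$, fix $y^0\in Y$, and let $S=Y\times\Ao$. Put $s(y,a)=ay$ and $s'(y,a)=ay^0$. By \eqref{iso} the two critical loci are isomorphic. For $s'$ the map $\phi$ is constant, so the cycle is zero.

For $s$, the map $\phi$ is a trivial $\CC^*$-bundle over the complement in $\PP^1\times\PP^1$ of four irreducible curves of class $h_1+h_2$. The kernel of $\phi^*$ on $H^2(-,\QQ)$ is thus spanned by $h_1+h_2$. So the cycle \eqref{excl} is nonzero in Borel--Moore homology, and properness cannot be omitted from Theorem \ref{thm1}.
\end{exam}

\section{Appendix}

We collect the linear algebra and the intersection theory used above.

\subsection{Quadratic spaces}

Let $(V,q)$ be a finite-dimensional quadratic space. For a subspace $V'\subset V$ we have
\begin{equation}\label{mu}
2\mu(V',q)=\dim V'+\dim(V'\cap V'^\perp)\le\dim V'+\dim V'^\perp\le2\mu(V,q),
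\end{equation}
since $\dim V'+\dim V'^\perp=\dim V+\dim(V'\cap V^\perp)$. So $\mu(V',q)=\mu(V,q)$ if and only if $V'^\perp\subset V'$. In this case we call $V'$ \emph{coisotropic}.

Suppose $q$ has even rank. Its maximal isotropic subspaces have dimension $\mu(V,q)$. An \emph{orientation} is a function $o$ from these subspaces to $\{\pm1\}$ with
$$o(\Lambda)o(\Lambda')=(-1)^{\dim\Lambda/(\Lambda\cap\Lambda')}.$$
There are exactly two, $o$ and $-o$. They are the orientations of $V/V^\perp$ in the sense of \cite{OT1}, with $o(\Lambda)=1$ meaning that $\Lambda$ is positive. In a family of constant even rank they form an \'etale double cover, namely the cover of square roots of the discriminant of $V/V^\perp$.

Restriction identifies the orientations of $V$ with those of a coisotropic subspace. Taking preimages identifies them with the orientations of the pullback of $q$ under a linear surjection. In families these identifications are isomorphisms of covers.

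\begin{lemm}\label{pencil}
Let $q_0,q_1$ be nondegenerate forms on a space $V$ of even dimension. If $\det((1-t)q_0+tq_1)$ is a square in $\CC[t]$, then $q_0$ and $q_1$ have a common maximal isotropic subspace.
\end{lemm}

\begin{proof}
Write $b_1(v,v')=b_0(Av,v')$, with $A$ self-adjoint for $b_0$. The determinant is a multiple of $\prod(1-t+t\lambda)^{m_\lambda}$, where $m_\lambda$ is the multiplicity of the eigenvalue $\lambda$. So $m_\lambda$ is even for $\lambda\ne1$. Since $\dim V$ is even, so is $m_1$.

Let $V_\lambda\ne0$ be a generalized eigenspace, and let $n=A-\lambda$ on $V_\lambda$. If $n\ne0$, any nonzero $v\in\ker n\cap\mathrm{im}\,n$ is an isotropic eigenvector. If $n=0$, an isotropic eigenvector $v$ exists because $\dim V_\lambda\ge2$. The operator induced on $v^\perp/\CC v$ again has even multiplicities. By induction, $q_0$ has an $A$-invariant maximal isotropic subspace. It is isotropic for $q_1$ as well.
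\end{proof}

\subsection{Gysin maps for degenerate forms}

Let $F$ be a special orthogonal bundle of even rank on a quasi-projective scheme, with an isotropic section $s$. The class $\sqe(F,s)$ is bivariant, and it changes sign with the orientation \cite{OT1,KP1}. Let $R\subset F$ be an isotropic subbundle orthogonal to $s$, and let $\bar s$ be the induced section of $R^\perp/R$. On the zero locus of $\bar s$, the section $s$ lies in $R$. By \cite[Lemma 4.5]{KP1},
\begin{equation}\label{red}
\sqe(F,s)=e(R,s)\circ\sqe(R^\perp/R,\bar s).
\end{equation}

Now let $G$ be a vector bundle on a smooth quasi-projective scheme $Y$, with an oriented form $q$ of constant even rank. Its radical $R$ is a subbundle, and $G/R$ is special orthogonal. On the cone $G(q)=(q=0)\subset G$, the tautological section $\bar\tau$ of $G/R$ is isotropic, with zero locus $R$. We define
$$0^!_{G,q}=0^!_R\circ\sqe(G/R,\bar\tau):A_*G(q)\lra A_*R\lra A_*Y .$$
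If $G=R$, then $\sqe(G/R,\bar\tau)$ is the sign $o(G)$. The map $0^!_{G,q}$ commutes with Gysin pullbacks on $Y$, and it changes sign with the orientation.

\begin{lemm}\label{reduction}
Let $\gamma\in A_*G(q)$.
\begin{enumerate}
\item If $G$ is a coisotropic subbundle of a special orthogonal bundle $F$, with the induced form and orientation, then $\sqe(F,\tau)\gamma=0^!_{G,q}\gamma$.
\item If $p:G'\to G$ is a surjection of vector bundles, then $0^!_{G',p^*q}(p^*\gamma)=0^!_{G,q}\gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) is \eqref{red} for $R=G^\perp$, because $e(R,\tau)=0^!_R$ on the total space of $R$. In (2) the radical of $G'$ is $R'=p^{-1}R$, and $G'/R'=G/R$. The class $\sqe$ commutes with flat pullback, and $0^!_{R'}\circ p^*=0^!_R$.
\end{proof}

\end{document}
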